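\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\lh{{\mathrm{lh}}}
\def\res{{\upharpoonright}}
\def\cat{{{}^\frown}}

\begin{document}

\title[Tame non-archimedean abelian groups]{Tame Non-Archimedean Abelian Polish Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Gao proved that a non-archimedean abelian Polish group has a non-Borel orbit equivalence relation exactly when it involves $\Z^\omega$ or $(\Z(p)^{<\omega})^\omega$ for some prime $p$. We give a short proof of this theorem, together with its structural form. The proof uses no ordinal ranks, and it does not assume Solecki's theorem on product groups. Non-Borel relations come from one explicit system of congruences, and Borel definitions come from pruning a tree three times. The pruning also yields the Ding--Gao upper bound $(E_0^\omega)^{+++}$.
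\end{abstract}

\maketitle

\section{Introduction}

Call a Polish group {\em tame} when each of its Borel actions on a Polish space has a Borel orbit equivalence relation. Solecki \cite{solecki} determined which countable products of countable discrete abelian groups are tame, and found in particular that $\Z^\omega$ and $(\Z(p)^{<\omega})^\omega$ are not. Here $\Z(p)^{<\omega}$ is the discrete direct sum of countably infinitely many cyclic groups of prime order $p$. Say that $G$ {\em involves} $H$ when $H$ is the image of a closed subgroup of $G$ under a continuous homomorphism. Ding and Gao showed that Solecki's examples account for every failure of tameness among non-archimedean abelian groups. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Ding--Gao {\cite[Theorem 1.1]{DG}}]\label{main}
For a non-archimedean abelian Polish group $G$, the following conditions are equivalent.
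\begin{enumerate}
\item[\rm (i)] $G$ is tame.
\item[\rm (ii)] Some decreasing sequence $(G_k)$ of open subgroups forms a neighborhood base at $0$ and satisfies:
\begin{itemize}
\item[\rm (a)] $G_k/G_{k+1}$ is torsion for all large $k$;
\item[\rm (b)] for each prime $p$, the group $G_k/G_{k+1}$ has finitely many elements of order $p$ for all large $k$ (depending on $p$).
\end{itemize}
\item[\rm (iii)] $G$ involves neither $\Z^\omega$ nor any of the groups $(\Z(p)^{<\omega})^\omega$, $p$ prime.
\end{enumerate}
\end{theorem}

The proof in \cite{DG} extends Solecki's analysis of the ordinal heights of group trees and coset trees, and quotes his theorem for the non-tame examples. Malicki's related characterization \cite{Ma2} rests on the structure theory in \cite{Ma1} and also quotes Solecki's theorem. We prove each implication directly.

For (i)$\Rightarrow$(iii), the earlier route constructs group trees of arbitrary countable height, converts them into wellfounded coset trees, and applies a boundedness theorem. We instead attach to each tree on $\omega$ a system of congruences which is solvable just when the tree has a branch (Lemma~\ref{congruences}). Since $\Z(p)^{<\omega}$ is the additive group of $\mathbb{F}_p[t]$, one use of the Chinese remainder theorem handles all the examples. It shows moreover that the orbit equivalence relation is complete analytic. This reduction is the main new step. Its ingredients, the upward closure of a tree and the labeling of nodes by primes, are familiar; Paolini and Shelah \cite{PS} use such labels for other questions about these groups.

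For (ii)$\Rightarrow$(i) we keep Solecki's coset trees, and his use of primary components and the minimal condition. Heights are replaced by the operation of deleting all nodes whose extensions have bounded length. For group trees this is the usual derived tower of an inverse system (see, e.g., \cite{CL}). Lemma~\ref{twice} is a form of the height bound in \cite[Corollary 5.7]{DG}, now proved in one paragraph. It transfers at once to cosets, so no comparison of heights is needed.

For (iii)$\Rightarrow$(ii), the embedding of $\Z^\omega$ is the one in \cite{DG} (see also \cite{Ma1}). For the other groups we follow the inductive scheme of \cite{Ma1} and \cite{DG}, with a biorthogonal system of characters in place of bases and supports.

The argument also gives the second theorem of \cite{DG} with little extra work. We write $\leq_B$ for Borel reducibility and $E_0$ for eventual equality on $2^\omega$. Two sequences are $E^\omega$-equivalent if they are $E$-equivalent term by term, and $E^+$-equivalent if they meet the same $E$-classes.

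\begin{theorem}[Ding--Gao {\cite[Theorem 1.2]{DG}}]\label{bound}
If $E$ is induced by a Borel action of a tame non-archimedean abelian Polish group, then $E\leq_B(E_0^\omega)^{+++}$.
\end{theorem}

Section 2 lists the standard facts that we use, and Section 3 treats trees. Theorem~\ref{main} is proved in Section 4. Section 5, which is not needed for Theorem~\ref{main}, proves Theorem~\ref{bound}. Results of \cite{DG} are numbered as in its arXiv version; they are cited only for comparison.

\section{Background}

\subsection{Polish groups and their actions}
Throughout, $G$ is an abelian Polish group which is {\em non-archimedean}: it has a neighborhood base at $0$ given by a decreasing sequence $(G_k)_{k\in\omega}$ of open subgroups. We call such a sequence a {\em subgroup base}. Each $G/G_k$ is countable, and $F=\bigcap_k(F+G_k)$ for closed $F\subseteq G$. As an abelian Polish group, $G$ is complete. Thus a decreasing sequence of cosets $g_k+G_k$ has a common point, and a series converges whenever its terms tend to $0$.

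Let $F(G)$ be the standard Borel space of closed subsets of $G$. Its Borel structure is generated by the sets $\{F: F\cap U\neq\emptyset\}$ with $U$ open. Coordinatewise translation $g+x=(g+x_i)_i$ is a Borel action of $G$ on $X=F(G)^\omega$. Denote its orbit equivalence relation by $E_G$. We quote two results of descriptive set theory.

\begin{itemize}
\item Every Borel $G$-space admits an equivariant Borel injection into $X$ (Becker--Kechris \cite[Theorem 2.6.1]{BK}). Hence every orbit equivalence relation of $G$ is Borel reducible to $E_G$, and $G$ is tame if and only if $E_G$ is Borel.
\item Among the trees $T\subseteq\omega^{<\omega}$, those with an infinite branch form a complete analytic, hence non-Borel, set \cite[27.1]{Ke}.
\end{itemize}

\subsection{Abelian groups}
For an abelian group $A$ put $A[p]=\{a\in A:pa=0\}$. Let $\Z(p^\infty)=\Z[1/p]/\Z$, and identify $\Z(p)$ with its subgroup generated by $1/p$. Since $\Z(p^\infty)$ is divisible, a homomorphism into it from a subgroup of $A$ extends to $A$ \cite[\S4.1]{Ro}.

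A group satisfies the {\em minimal condition} if every decreasing sequence of subgroups is eventually constant. This property passes to subgroups, quotients and finite products. The next fact is classical.

\begin{lemma}\label{min}
The minimal condition holds in $\Z(p^\infty)^r$ for $r\in\omega$, and in every abelian $p$-group $A$ with $A[p]$ finite.
\end{lemma}

\begin{proof}
The proper subgroups of $\Z(p^\infty)$ are finite, which gives the first claim. For the second, embed $A[p]$ in some $\Z(p^\infty)^r$ and extend the embedding to $A$. The kernel of the extension has no element of order $p$, so it is trivial.
\end{proof}

\section{Pruning group trees and coset trees}

In this section $(G_k)$ is a subgroup base as in Theorem~\ref{main}(ii). After discarding finitely many terms, we may assume that all the groups $\Gamma_n=G_0/G_n$ are torsion. For $m\geq n$, write $\pi_n$ for the natural map $\Gamma_m\to\Gamma_n$.

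A {\em tree} here is a sequence $S=(S_n)$ of sets $S_n\subseteq\Gamma_n$ with $\pi_n[S_{n+1}]\subseteq S_n$ for all $n$. It is {\em pruned} if all these inclusions are equalities. A {\em branch} of $S$ is an element $g\in G_0$ with $g+G_n\in S_n$ for all $n$. By completeness, a pruned tree with $S_0\neq\emptyset$ has a branch. Define
$$ S'_n=\bigcap_{m\geq n}\pi_n[S_m]. $$
The sets being intersected decrease with $m$, so $S'$ is a tree. It has the same branches as $S$.

A {\em group tree} is a tree $K$ in which each $K_n$ is a subgroup. A {\em coset tree over $K$} is a tree $S$ in which each $S_n$ is empty or a coset of $K_n$. In this situation $K'$ is a group tree and $S'$ is a coset tree over $K'$. Indeed, homomorphisms take cosets to cosets, and a nonempty intersection of cosets is a coset of the intersection of the corresponding subgroups.

\begin{lemma}\label{twice}
If $K$ is a group tree, then $K''$ is pruned.
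\end{lemma}

\begin{proof}
Images and intersections of subgroups of torsion abelian groups are computed separately in each primary component. So we may assume that all $K_n$ are $p$-groups for one prime $p$. Choose $n_0$ such that $(G_n/G_{n+1})[p]$ is finite for $n\geq n_0$. Let $n\geq n_0$ and $a\in K'_n$. The sets
$$ A_m=\{b\in\pi_{n+1}[K_m]:\pi_n(b)=a\},\qquad m>n, $$
are nonempty and decreasing. They are cosets of subgroups of the $p$-component of $G_n/G_{n+1}$, so by Lemma~\ref{min} they are eventually constant. An element of their intersection lies in $K'_{n+1}$ and projects to $a$. Hence $\pi_n[K'_{n+1}]=K'_n$ for $n\geq n_0$. It follows that, for every $n$,
$$ K''_n=\pi_n[K'_m]\quad\text{whenever } m\geq\max(n,n_0). $$
Using the same large $m$ for $n$ and for $n+1$, we get $\pi_n[K''_{n+1}]=K''_n$.
\end{proof}

\begin{proposition}\label{thrice}
A coset tree $S$ has a branch if and only if $S'''_0\neq\emptyset$.
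\end{proposition}

\begin{proof}
A branch of $S$ is a branch of $S'''$. Conversely, let $S$ be a coset tree over $K$ with $S'''_0\neq\emptyset$. Then every $S''_n$ is nonempty, and so is a coset of $K''_n$. Its subset $\pi_n[S''_{n+1}]$ is a coset of $\pi_n[K''_{n+1}]$, which is the same subgroup by Lemma~\ref{twice}. The two cosets therefore coincide. Thus $S''$ is pruned and has a branch.
\end{proof}

\section{The characterization of tameness}

We prove the three implications in turn.

\subsection{Tame groups}

\begin{lemma}\label{tame}
If $G$ satisfies Theorem~\ref{main}(ii), then $E_G$ is Borel.
\end{lemma}

\begin{proof}
Use the notation of Section 3. For $x,y\in X$ let
$$ S_n(x,y)=\{g+G_n\in\Gamma_n: g+x_i+G_n=y_i+G_n\text{ for all }i\}. $$
Then $S(x,y)$ is a coset tree over the group tree $S(x,x)$. Since the sets $x_i,y_i$ are closed, its branches are the $g\in G_0$ with $g+x=y$. By Proposition~\ref{thrice},
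\begin{equation}\label{formula}
x\,E_G\,y\iff \exists g\in G\ \ S'''_0(g+x,y)\neq\emptyset,
\end{equation}
where $g$ need only range over representatives of the countable group $G/G_0$.

For fixed $g$ and $n$, the condition $g+G_n\in S_n(x,y)$ is Borel in $(x,y)$. It says that for each $i$ and each of the countably many cosets $C$ of $G_n$ in $G$, the set $x_i$ meets $C$ just when $y_i$ meets $g+C$. The operation $S\mapsto S'$ uses only countable quantifiers. So \eqref{formula} is a Borel definition of $E_G$.
\end{proof}

\subsection{Non-tame groups}
Let $\Lambda$ be $\Z$ or the polynomial ring $\mathbb{F}_p[t]$. In both cases $\Lambda$ is a principal ideal domain with infinitely many primes. Fix pairwise nonassociate primes $q_s\in\Lambda$, for $s\in\omega^{<\omega}$. For finite sequences write $s\leq u$ if they have the same length and $s(n)\leq u(n)$ for all $n<\lh(s)$. Given a tree $T\subseteq\omega^{<\omega}$, put
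$$ T^*=\{u: s\leq u\text{ for some }s\in T\}, $$
and consider the following system in unknowns $z_s\in\Lambda$, $s\in\omega^{<\omega}$:
\begin{gather}
z_\emptyset\equiv 1\pmod{q_\emptyset},\qquad z_{s\cat i}\equiv z_s\pmod{q_{s\cat i}}\quad\text{for all }s,i,\label{cong}\\
z_s=0\quad\text{for all }s\notin T^*.\label{zero}
\end{gather}

\begin{lemma}\label{congruences}
This system has a solution if and only if $T$ has an infinite branch.
\end{lemma}

\begin{proof}
Let $z$ be a solution. Then $z_\emptyset\neq0$. If $z_s\neq 0$, then some $q_{s\cat i}$ does not divide $z_s$, and so $z_{s\cat i}\neq 0$. Hence there is $f\in\omega^\omega$ with $z_{f\res n}\neq0$, and therefore $f\res n\in T^*$, for all $n$. The tree $\{s\in T:s\leq f\res\lh(s)\}$ is then infinite and finitely branching. It has a branch by K\"onig's lemma.

Conversely, let $b$ be a branch of $T$, and let $U=\{s:b\res\lh(s)\leq s\}$. This is a tree contained in $T^*$. Put $z_s=0$ for $s\notin U$. For $s\in U$ choose $z_s$ by recursion on length, using the Chinese remainder theorem, so that
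\begin{itemize}
\item modulo $q_s$, it is congruent to the value at the parent of $s$ (to $1$ if $s=\emptyset$);
\item it is divisible by $q_{s\cat i}$ for the finitely many $i<b(\lh(s))$.
\end{itemize}
Clearly \eqref{zero} holds. The first requirement gives the congruence modulo $q_u$ in \eqref{cong} for each $u\in U$. If $s\cat i\notin U$, then either $s\notin U$ or $i<b(\lh(s))$. In both cases $z_s$ and $z_{s\cat i}=0$ are divisible by $q_{s\cat i}$.
\end{proof}

\begin{lemma}\label{wild}
If $G$ involves $\Z^\omega$ or some $(\Z(p)^{<\omega})^\omega$, then $E_G$ is a complete analytic subset of $X^2$.
\end{lemma}

\begin{proof}
The additive group of $\mathbb{F}_p[t]$ is $\Z(p)^{<\omega}$. So for a suitable $\Lambda$, taken discrete, there are a closed subgroup $H\leq G$ and a continuous surjective homomorphism $\phi:H\to\Lambda^{\omega^{<\omega}}$. Let $A$ be the set of $h\in H$ such that $\phi(h)$ satisfies \eqref{cong}. It is nonempty, because the constant family $1$ satisfies \eqref{cong}. Thus $A$ is a coset of the closed subgroup $A_0$ defined by the corresponding homogeneous congruences. Define closed subgroups
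$$ B^T_s=\begin{cases} H&\text{if }s\in T^*,\\ \{h\in H:\phi(h)_s=0\}&\text{if }s\notin T^*.\end{cases} $$
After enumerating $\omega^{<\omega}$, we obtain points $x_T=(A_0,(B^T_s)_s)$ and $y_T=(A,(B^T_s)_s)$ of $X$, which depend on $T$ in a Borel way. Now $g+x_T=y_T$ exactly when $g\in A\cap\bigcap_sB^T_s$, that is, when $g\in H$ and $\phi(g)$ satisfies \eqref{cong} and \eqref{zero}. As $\phi$ is onto, Lemma~\ref{congruences} shows that $x_T\,E_G\,y_T$ if and only if $T$ has an infinite branch. Finally, $E_G$ is analytic, like any orbit equivalence relation.
\end{proof}

\subsection{Finding the two obstructions}
In the next two lemmas $(G_k)$ is an arbitrary subgroup base of $G$.

\begin{lemma}\label{findZ}
If infinitely many $G_k/G_{k+1}$ are not torsion, then $\Z^\omega$ is isomorphic to a closed subgroup of $G$.
\end{lemma}

\begin{proof}
Choose $k_0<k_1<\cdots$ and $g_i\in G_{k_i}$ of infinite order modulo $G_{k_i+1}$. Define a homomorphism $\phi:\Z^\omega\to G$ by $\phi(f)=\sum_if(i)g_i$. If $j$ is least with $f(j)\neq0$, then $\phi(f)\in G_{k_j}\setminus G_{k_j+1}$. Hence $\phi^{-1}[G_{k_i}]=\{f:f\res i=0\}$ for all $i$, and $\phi$ is a topological embedding. Its image is complete and therefore closed.
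\end{proof}

\begin{lemma}\label{findp}
If $(G_k/G_{k+1})[p]$ is infinite for all $k$ in an infinite set $I$, then $G$ involves $(\Z(p)^{<\omega})^\omega$.
\end{lemma}

\begin{proof}
Partition $\omega$ into infinite sets $L_k$, $k\in I$. By recursion on $l$ we choose $g_l\in G$ and homomorphisms $\chi_l:G\to\Z(p^\infty)$ such that
\begin{enumerate}
\item[(1)] $g_l\in G_k$ and $\chi_l$ vanishes on $G_{k+1}$, when $l\in L_k$;
\item[(2)] $\chi_l(g_l)=1/p$, and $\chi_l(g_j)=0$ for all $j\neq l$.
\end{enumerate}
At stage $l\in L_k$, put
$$ B=\{g\in G_k:pg\in G_{k+1}\},\quad N=B\cap\bigcap_{j<l}\ker\chi_j,\quad M=G_{k+1}+\langle g_j:j<l\rangle. $$
The group $B/N$ embeds in $\Z(p^\infty)^l$. Its quotient $B/(N+G_{k+1})$ is therefore an $\mathbb{F}_p$-vector space with the minimal condition, and so is finite. Since $B/G_{k+1}$ is infinite, $(N+G_{k+1})/G_{k+1}$ is an infinite $p$-group. It cannot lie in the finitely generated abelian group $M/G_{k+1}$, so we can pick $g_l\in N\setminus M$. Then $g_l+M$ has order $p$ in $G/M$. By divisibility there is $\chi_l$ vanishing on $M$ with $\chi_l(g_l)=1/p$. This completes the recursion.

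Let $H$ be the closure of $\langle g_l:l\in\omega\rangle$. For $k\in I$ and $h\in H$, put $\psi_k(h)=(\chi_l(h))_{l\in L_k}$. By (1), this depends only on $h+G_{k+1}$, and that coset contains a finite sum $\sum_jc_jg_j$. By (2), $\psi_k$ is thus a continuous homomorphism into the discrete group $\bigoplus_{l\in L_k}\Z(p)$. It remains to see that
$$ \psi=(\psi_k)_{k\in I}:H\to\prod_{k\in I}\bigoplus_{l\in L_k}\Z(p)\cong(\Z(p)^{<\omega})^\omega $$
is onto. Take integers $c_l$, with only finitely many nonzero in each $L_k$. The series $\sum_{k\in I}\sum_{l\in L_k}c_lg_l$ has its $k$-th term in $G_k$, so it converges to some $h\in H$. Each $\chi_l$ is continuous, and hence $\chi_l(h)=c_l/p$ for all $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{tame} gives (ii)$\Rightarrow$(i), and Lemma~\ref{wild} gives (i)$\Rightarrow$(iii). If (iii) holds, then any subgroup base satisfies (a) by Lemma~\ref{findZ} and (b) by Lemma~\ref{findp}. So (ii) holds.
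\end{proof}

The proof gives the extended statement \cite[Theorem 4.8]{DG} as well. In (ii) one may replace ``some'' by ``every'', and in (iii) it is enough to exclude $\Z^\omega$ as a closed subgroup. We have also shown that $E_G$ is always either Borel or complete analytic.

\section{The upper bound for tame groups}

Here we need one further result, due to Gao and Jackson \cite{GJ}: the orbit equivalence relation of a Borel action of a countable abelian group is Borel reducible to $E_0$. As in \cite{DG}, it supplies the first step, and each later step costs one jump. Put $F_1=E_0^\omega$ and $F_{j+1}=F_j^+$. The following observation corresponds to \cite[Lemma 5.12]{DG}.

\begin{lemma}\label{intersections}
On a given standard Borel space, the equivalence relations Borel reducible to $F_j$ are closed under countable intersections.
\end{lemma}

\begin{proof}
It suffices to show $F_j^\omega\leq_BF_j$. This is clear for $j=1$. Assume it for $j$, and fix pairwise $F_j$-inequivalent points $a_m$. Send an array $(z_{m,i})$ to a list, in a fixed order, of the sequences $(a_m,z_{m,i},z_{m,i},\dots)$. This reduces $(F_j^+)^\omega$ to $(F_j^\omega)^+$, which is Borel reducible to $F_j^+$.
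\end{proof}

Call an equivalence relation $R$ on $X$ {\em admissible} if $xRy$ implies $(g+x)R(g+y)$ for all $g\in G$, and some open subgroup of $G$ leaves every $R$-class invariant. For an open subgroup $V\leq G$, define
$$ x\,R^V\,y\iff\exists g\in V\ (g+x)\,R\,y. $$

\begin{lemma}\label{jump}
If $R$ is admissible, then $R^V$ is admissible and $R^V\leq_BR^+$.
\end{lemma}

\begin{proof}
By translation invariance, $x\,R^V\,y$ holds if and only if the orbits $V+x$ and $V+y$ meet the same $R$-classes. So $R^V$ is an admissible equivalence relation with $V$-invariant classes. If $(d_i)$ is dense in $V$, then the points $d_i+x$ meet the same $R$-classes as $V+x$. Hence $x\mapsto(d_i+x)_i$ is the required reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $G$ be tame. By Theorem~\ref{main} we may use the notation of Lemma~\ref{tame}. Let $x\,R_{j,n}\,y$ mean that $0\in S^{(j)}_n(x,y)$, where $S^{(j)}$ is the result of applying $S\mapsto S'$ to $S$ a total of $j$ times. This operation commutes with translation. So for $g\in G_0$ we have $g+G_n\in S^{(j)}_n(x,y)$ if and only if $(g+x)\,R_{j,n}\,y$. The definitions and \eqref{formula} now read
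\begin{gather*}
x\,R_{0,n}\,y\iff\forall i\ (x_i+G_n=y_i+G_n),\\
R_{j+1,n}=\bigcap_{m\geq n}(R_{j,m})^{G_n},\qquad E_G=(R_{3,0})^G.
\end{gather*}
By induction on $j$, each $R_{j,n}$ is an admissible equivalence relation with $G_n$-invariant classes.

For $m\geq n$, the map $x\mapsto(x_i+G_m)_i$ reduces $(R_{0,m})^{G_n}$ to the orbit equivalence relation of the countable abelian group $G_n/G_m$ acting on $(2^{G/G_m})^\omega$. The Gao--Jackson theorem therefore gives $R_{1,n}\leq_BF_1$ for all $n$. Lemmas~\ref{intersections} and~\ref{jump} then give $R_{2,n}\leq_BF_2$ for all $n$, next $R_{3,0}\leq_BF_3$, and finally $E_G\leq_BF_4=(E_0^\omega)^{+++}$.
\end{proof}

We close by noting that Proposition~\ref{thrice} cannot be improved to use $S''_0$. Otherwise the last proof would give $E_G\leq_B(E_0^\omega)^{++}$, and $E_G$ would be potentially $\mathbf{\Pi}^0_5$. Allison and Shani \cite{AS} have constructed a tame abelian product group for which this fails.

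\end{document}
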